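\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{result}{Main Result}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\Rat}{\mathrm{Rat}_{+}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\MRDS}{\mathrm{MRDS}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Bif}{\mathrm{Bif}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Fatou sets as trapping regions\\ and the generic dichotomy for Markov random dynamics}
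\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sumi and Watanabe that mean stable Markov random systems of rational maps form an open set, and that mean stable and chaotic systems together form a dense set. The proof rests on one observation: the Fatou set of a system is a trapping region for every system with strictly smaller noise. It uses neither minimal sets nor hyperbolic metrics. We also recover their results on families of systems and on random orbits.
\end{abstract}

\section{Introduction}

\subsection{Background}
Random iteration of rational maps on the Riemann sphere $\rs$ goes back to Forn\ae ss and Sibony \cite{FS}, who found that small noise can stabilize the dynamics. Sumi \cite{Su11} introduced mean stability to describe this effect. He proved in \cite[Theorems 1.5 and 1.6]{Su13} that every i.i.d.\ system can be approximated by systems which are mean stable or chaotic. Sumi and Watanabe \cite{SW22} extended this dichotomy to the Markov systems of \cite{SW19}.

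The known proofs go through minimal sets. In \cite{SW22}, which follows \cite{Su13}, minimal sets are first classified into three types by means of the hyperbolic metric. The attracting ones are shown to be finite in number, by the bound on attracting cycles of a rational map, and to persist under perturbation. The other two types are removed by enlarging the noise. Finally, mean stability is shown to be equivalent to all minimal sets being attracting. For polynomial automorphisms of $\mathbb{C}^2$, Sumi \cite{Su24} found another route. He counts minimal sets along a family with increasing noise, and uses Carath\'eodory distances to show that they are attracting wherever their number is locally constant.

In this paper we follow the Fatou set instead. It shrinks as the noise grows, and it traps the dynamics of every smaller noise. At a noise level where it does not jump, these two facts produce directly the open sets required for mean stability, unless the Fatou set is empty and the system is chaotic. A monotone family of open sets jumps only countably often, and the dichotomy follows.

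\subsection{Definitions}
We use the notions of \cite[Section 1]{SW22}, written on a single phase space. Let $d$ be the spherical distance. Let $\Rat$ be the space of rational maps of degree at least two, with the metric $\kappa(f,g)=\sup_{z}d(f(z),g(z))$, and let $\Poly\subset\Rat$ consist of the polynomials.

\begin{definition}
A \emph{Markov random dynamical system} (MRDS) on $V=\{1,\dots,m\}$ is a family $\tau=(\tau_{ij})_{i,j\in V}$ of Borel measures on $\Rat$ with $\sum_j\tau_{ij}(\Rat)=1$ for each $i$. Its directed graph has edge set $E=\{(i,j)\,;\,\tau_{ij}\neq0\}$. For $X\subset\Rat$, let $\MRDS(X)$ be the space of all $\tau$ whose graph is strongly connected and whose supports $\supp\tau_e$ $(e\in E)$ are compact subsets of $X$. In this space $\tau^n\to\tau$ means that the graphs eventually agree and that, for each edge $e$, we have $\tau_e^n\to\tau_e$ weakly and $\supp\tau^n_e\to\supp\tau_e$ in the Hausdorff metric.
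\end{definition}

Put $Y=\rs\times V$, a finite union of spheres. For $A\subset Y$, we write $A_i=\{z\,;\,(z,i)\in A\}$ and
\[
S_\tau(A)=\{(f(z),j)\,;\ (z,i)\in A,\ (i,j)\in E,\ f\in\supp\tau_{ij}\}.
\]
We call $A$ \emph{invariant} if $S_\tau(A)\subset A$. The \emph{orbit} of $x\in Y$ is $O_\tau(x)=\bigcup_{n\ge1}S_\tau^n(\{x\})$. The elements of the supports are the \emph{generators}. A \emph{composition of length $n\geq1$ from $i$ to $j$} is a map $f_n\circ\dots\circ f_1$ with $f_k\in\supp\tau_{i_{k-1}i_k}$, $i_0=i$ and $i_n=j$. The \emph{Fatou set} $\FF(\tau)$ consists of the points $(z,i)$ such that the compositions from $i$ are equicontinuous on a neighborhood of $z$. Its complement in $Y$ is the \emph{Julia set} $\JJ(\tau)$.

\begin{definition}
We say that $\tau$ is \emph{mean stable} if there are $N\in\mathbb{N}$ and open sets $U,W\subset Y$, both meeting every sphere, such that
\begin{itemize}
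\item[(I)] $\overline U\subset W$ and $\overline W\subset\FF(\tau)$,
\item[(II)] $S_\tau^N(\overline W)\subset U$,
\item[(III)] every orbit meets $W$.
\end{itemize}
We say that $\tau$ is \emph{chaotic} if $\JJ(\tau)=Y$ and every orbit is dense in $Y$. Let $\mathcal{A}(X)$ and $\mathcal{C}(X)$ be the sets of mean stable and of chaotic elements of $\MRDS(X)$, respectively.
\end{definition}

\begin{definition}\label{def:nd}
A non-empty set $X\subset\Rat$ is \emph{non-degenerate} if it is the intersection of an open set and a closed set, and the following holds either for all $(f,z)\in X\times\rs$ or, in case $X\subset\Poly$, for all $(f,z)\in X\times\mathbb{C}$. There are a holomorphic family $\{g_\theta\}_{\theta\in\Theta}\subset X$ over a complex manifold $\Theta$ and a point $\theta_0$ such that $g_{\theta_0}=f$ and $\theta\mapsto g_\theta(z)$ is non-constant in every neighborhood of $\theta_0$.
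\end{definition}

\begin{definition}
For $\sigma,\tau\in\MRDS(X)$, we write $\sigma\prec\tau$ if they have the same graph and, for each edge $e$, the set $\supp\sigma_e$ lies in the interior of $\supp\tau_e$ relative to $X$. A family $(\tau^s)$ indexed by an interval is \emph{increasing} if $\tau^s\prec\tau^t$ whenever $s<t$.
\end{definition}

A \emph{minimal set} is a minimal non-empty compact invariant subset of $Y$. It is \emph{attracting} if it lies in an open set $U$ which satisfies (I) and (II) for some $N$ and some open $W$. These two notions play no part in the proof of the dichotomy.

\subsection{Main Results}
Our aim is a new proof of the generic dichotomy \cite[Main Result 3]{SW22}.

\begin{result}[Proposition \ref{prop:open} and Theorem \ref{th:dense}]\label{mr:A}
For every $X\subset\Rat$, the set $\mathcal{A}(X)$ is open in $\MRDS(X)$. If $X$ is non-degenerate, then the disjoint union $\mathcal{A}(X)\cup\mathcal{C}(X)$ is dense in $\MRDS(X)$.
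\end{result}

The same argument gives the result on families, \cite[Main Result 4]{SW22}, without the bound on the number of bifurcation parameters which is assumed there.

\begin{result}[Theorem \ref{th:bif}]\label{mr:B}
Let $X$ be non-degenerate, let $\Lambda$ be a topological space with a $\sigma$-finite Borel measure $\nu$, and let $a<b\le\infty$. Let $(\lambda,s)\mapsto\tau^{\lambda,s}$ be a continuous map from $\Lambda\times[a,b)$ to $\MRDS(X)$ which is increasing in $s$. Suppose that all $\tau^{\lambda,s}$ have the same graph and that each has an attracting minimal set. Then, for all but countably many $s$, the system $\tau^{\lambda,s}$ is mean stable for $\nu$-almost every $\lambda$.
\end{result}

For completeness, Theorem \ref{th:orbits} reproves the remaining two main results of \cite{SW22}, which describe the random orbits of a mean stable system.

Several ingredients are due to earlier authors. Enlarging the supports and combining non-degeneracy with Montel's theorem, as in Lemma \ref{lem:key}(ii), is Sumi's idea; see \cite[Lemma 5.34]{Su11} and \cite{Su13}. Increasing families appear in \cite{Su13,SW22,Su24}. The openness of mean stability is a routine perturbation argument; compare \cite[Section 3.6]{Su11}. Discarding the countably many jumps of a monotone family of sets is a familiar device in control theory, where Colonius and Kliemann \cite{CK} use it to compare control sets with chain control sets. What appears to be new is Lemma \ref{lem:key}(i) and its use in Proposition \ref{prop:nojump}, which together replace the whole analysis of minimal sets. That analysis does give extra information which we do not reprove, namely a finite bound on the number of bifurcations in an increasing family \cite[Lemma 4.5]{SW22}.

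\subsection{Structure of the paper}
Section \ref{sec:2} contains two lemmas on Fatou sets, and Section \ref{sec:3} derives Main Result \ref{mr:A} from them. Apart from elementary complex analysis, these sections use three classical facts (see \cite{Be,Mi}): holomorphic maps into $\rs$ which omit a fixed disk are equicontinuous (Montel's theorem); each $f\in\Rat$ has non-empty Julia set; and $\Rat$ is locally compact. Section \ref{sec:4} proves Main Result \ref{mr:B}. Section \ref{sec:5} treats random orbits and is not used elsewhere.

\section{Fatou sets of Markov RDSs}\label{sec:2}
Since rational maps are continuous and open, the closure and the interior of an invariant set are invariant. Since the graph is strongly connected, a non-empty invariant set meets every sphere. We first record some standard facts.

\begin{lemma}\label{lem:basic}
Let $\tau\in\MRDS(\Rat)$.
\begin{enumerate}
\item The set $\FF(\tau)$ is open and invariant, and $\FF(\tau)_i\ne\rs$ for each $i\in V$.
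\item An open invariant set is dense in $Y$ or is contained in $\FF(\tau)$.
\item If $\tau\in\MRDS(\Poly)$, then $\{\infty\}\times V\subset\FF(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Openness is clear. Let $(z,i)\in\FF(\tau)$ and $f\in\supp\tau_{ij}$. As $h$ runs over the compositions from $j$, the maps $h\circ f$ are equicontinuous near $z$. Since $f$ is open, the maps $h$ are equicontinuous near $f(z)$. This proves invariance. Next, take a composition from $i$ to $i$. Its iterates are compositions from $i$, so its non-empty Julia set is disjoint from $\FF(\tau)_i$.

(ii) Suppose that $A$ is open and invariant, and that $A_k$ misses an open disk $D$. For each $j$, choose a composition $g$ from $j$ to $k$. Then $A_j$ misses the non-empty open set $g^{-1}(D)$. Every composition from $i$ to $j$ maps $A_i$ into $A_j$, so $A\subset\FF(\tau)$ by Montel's theorem.

(iii) The supports are compact, so $\{R<|z|\le\infty\}\times V$ is invariant for large $R$. Now apply (ii).
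\end{proof}

The next lemma is the only place where we use holomorphic families.

\begin{lemma}\label{lem:key}
Let $X$ be non-degenerate, and let $\sigma\prec\tau$ in $\MRDS(X)$. Then
\begin{enumerate}
\item $S_\sigma\bigl(\overline{\FF(\tau)}\bigr)\subset\FF(\tau)$, and
\item every orbit of $\tau$ is dense in $Y$ or meets $\FF(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For starting points in $\FF(\tau)$, both statements follow from the invariance of $\FF(\tau)$. So fix $x=(z,i)\in\JJ(\tau)$, and take any point $y=(f(z),j)$ with $f\in\supp\sigma_{ij}$. We claim that
\begin{equation}\label{eq:open}
y'\in S_\tau(\{x'\})\quad\text{for all $x'$ near $x$ and all $y'$ near $y$.}
\end{equation}
If $X\subset\Poly$, then $z\neq\infty$ by Lemma \ref{lem:basic}(iii). Hence Definition \ref{def:nd} provides a family for $(f,z)$ in either case. Restrict it to a small disk in a suitable complex line through $\theta_0$ in a chart. Since $f$ is an interior point of $\supp\tau_{ij}$, we obtain a holomorphic family $\{g_\theta\}_{|\theta|<1}\subset\supp\tau_{ij}$ with $g_0=f$ and with $\theta\mapsto g_\theta(z)$ non-constant. In a coordinate near $f(z)$, the function $\theta\mapsto g_\theta(z)-f(z)$ has an isolated zero at $0$. By Rouch\'e's theorem, $\theta\mapsto g_\theta(z')-w'$ has a zero for all $(z',w')$ near $(z,f(z))$. This proves \eqref{eq:open}.

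(i) If $x\in\overline{\FF(\tau)}$, take $x'\in\FF(\tau)$ and $y'=y$ in \eqref{eq:open}. Then $y\in S_\tau(\FF(\tau))\subset\FF(\tau)$.

(ii) Take $x'=x$ in \eqref{eq:open}. Then the interior of $O_\tau(x)$ is non-empty. It is open and invariant, so Lemma \ref{lem:basic}(ii) applies.
\end{proof}

\section{The dichotomy}\label{sec:3}
We begin with openness.

\begin{prop}[First part of Main Result \ref{mr:A}]\label{prop:open}
For every $X\subset\Rat$, the set $\mathcal{A}(X)$ is open in $\MRDS(X)$.
\end{prop}

\begin{proof}
Let $\tau$ be mean stable with data $N,U,W$. We show that the same data work for all $\sigma$ near $\tau$. By (II) and the compactness of $\overline W$ and of the supports, there is an open set $W'\supset\overline W$ such that $S_\sigma^N(W')\subset U$ for all $\sigma$ near $\tau$. In particular, (II) holds for $\sigma$.

Since $U\subset W'$, the compositions of $\sigma$ whose length is a multiple of $N$ map $W'$ into $U$. Each $U_j$ omits a disk, because $\overline{U_j}\subset\FF(\tau)_j\ne\rs$. So these compositions are equicontinuous on $W'$ by Montel's theorem. Any other composition is one of these, or the identity, followed by fewer than $N$ generators, and the generators are uniformly equicontinuous by compactness. Hence $W'\subset\FF(\sigma)$, which gives (I).

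Finally, each $x\in Y$ is sent into $W$ by some composition of $\tau$. By continuity, $O_\sigma(x')$ meets $W$ for all $(x',\sigma)$ near $(x,\tau)$. As $Y$ is compact, (III) holds for all $\sigma$ near $\tau$.
\end{proof}

We now turn to density.

\begin{setting}\label{set:inc}
Let $X$ be non-degenerate and let $(\tau^s)_{a<s<b}$ be an increasing family in $\MRDS(X)$. Write $S_s$, $O_s$ and $\FF_s$ for $S_{\tau^s}$, $O_{\tau^s}$ and $\FF(\tau^s)$. Note that $\FF_t\subset\FF_s$ if $s<t$.
\end{setting}

\begin{prop}\label{prop:nojump}
In Setting \ref{set:inc}, suppose that $\FF_s=\bigcup_{t>s}\FF_t$. Then $\tau^s$ is mean stable or chaotic.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key}(ii) to $\tau^r\prec\tau^s$ for some $r<s$. If $\FF_s=\emptyset$, then every orbit of $\tau^s$ is dense, and $\tau^s$ is chaotic.

If $\FF_s\neq\emptyset$, then every orbit of $\tau^s$, dense or not, meets $\FF_s$. By hypothesis, the open sets
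\[
\{x\in Y\,;\ O_s(x)\cap\FF_t\neq\emptyset\}\qquad(t>s)
\]
therefore cover $Y$. They are nested and $Y$ is compact, so there is one $t>s$ such that every orbit of $\tau^s$ meets $\FF_t$. By Lemma \ref{lem:key}(i), the compact set $K=S_s(\overline{\FF_t})$ lies in $\FF_t$. Choose open sets $U$ and $W$ with
\[
K\subset U\subset\overline U\subset W\subset\overline W\subset\FF_t\subset\FF_s .
\]
Then (I) holds. Since $S_s(\overline W)\subset K$, condition (II) holds with $N=1$. Every orbit meets $\FF_t$ and, one step later, meets $K$; this gives (III). Lastly, $K$ is non-empty and invariant, so $U$ and $W$ meet every sphere. Thus $\tau^s$ is mean stable.
\end{proof}

Fix a countable base $\mathcal{B}$ for the topology of $Y$. In Setting \ref{set:inc}, we define
\[
s_B=\sup\{s\in(a,b)\,;\ B\subset\FF_s\}\qquad(B\in\mathcal{B}),
\]
with the convention $\sup\emptyset=a$.

\begin{cor}\label{cor:count}
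In Setting \ref{set:inc}, the system $\tau^s$ is mean stable or chaotic for every $s$ outside the countable set $\{s_B\,;\,B\in\mathcal{B}\}$.
\end{cor}

\begin{proof}
For such an $s$, if $B\subset\FF_s$ then $s<s_B$, so $B\subset\FF_t$ for some $t>s$. Hence $\FF_s=\bigcup_{t>s}\FF_t$, and Proposition \ref{prop:nojump} applies.
\end{proof}

\begin{theorem}[Second part of Main Result \ref{mr:A}]\label{th:dense}
If $X$ is non-degenerate, then $\mathcal{A}(X)$ and $\mathcal{C}(X)$ are disjoint and their union is dense in $\MRDS(X)$.
\end{theorem}

\begin{proof}
The two sets are disjoint because a mean stable system has non-empty Fatou set. Let $\tau\in\MRDS(X)$. The space $X$ is locally compact, being locally closed in $\Rat$. Hence there is $b\in(0,1)$ such that the sets
\[
\Gamma_e^s=\{f\in X\,;\ \kappa(f,\supp\tau_e)\le s\}\qquad(e\in E,\ 0<s<b)
\]
are compact. Let $\mu_e^s$ be a probability measure with support $\Gamma^s_e$, for instance one whose atoms form a countable dense subset of $\Gamma_e^s$. Put
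\[
\tau_e^s=(1-s)\,\tau_e+s\,\tau_e(\Rat)\,\mu_e^s\qquad(e\in E),
\]
and $\tau^s_{ij}=0$ for $(i,j)\notin E$. Then $\supp\tau_e^s=\Gamma_e^s$. So $(\tau^s)$ is an increasing family in $\MRDS(X)$, and $\tau^s\to\tau$ as $s\to0$. By Corollary \ref{cor:count}, there are arbitrarily small $s$ with $\tau^s\in\mathcal{A}(X)\cup\mathcal{C}(X)$.
\end{proof}

By Lemma \ref{lem:basic}(iii), no polynomial system is chaotic. This gives the following.

\begin{cor}
If $X\subset\Poly$ is non-degenerate, then $\mathcal{A}(X)$ is open and dense in $\MRDS(X)$.
\end{cor}

\begin{example}
Exceptional values of $s$ do occur in Corollary \ref{cor:count}. Let $m=1$, let $X=\{z^2+c\,;\,c\in\mathbb{C}\}$, and let $\tau^s$ be the uniform distribution on $|c|\le s$. The system $\tau^{1/4}$ is not chaotic, and it is not mean stable; see \cite{BBR} and \cite[Remark 4.9]{SW22}.
\end{example}

\section{Bifurcation in families of MRDSs}\label{sec:4}
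For families we only need to know that the numbers $s_B$ depend measurably on the parameter.

\begin{theorem}[Main Result \ref{mr:B}]\label{th:bif}
Under the assumptions of Main Result \ref{mr:B}, let $\Bif_s$ be the set of $\lambda\in\Lambda$ for which $\tau^{\lambda,s}$ is not mean stable. Then $\nu(\Bif_s)=0$ for all but countably many $s\in[a,b)$.
\end{theorem}

\begin{proof}
The set $\Bif_s$ is closed by Proposition \ref{prop:open}. Let $s_B(\lambda)$ be the number $s_B$ for the family $(\tau^{\lambda,s})_{a<s<b}$. An attracting minimal set lies in the Fatou set, so no $\tau^{\lambda,s}$ is chaotic. By Corollary \ref{cor:count},
\[
\Bif_s\subset\bigcup_{B\in\mathcal{B}}\{\lambda\,;\ s_B(\lambda)=s\}\qquad(a<s<b).
\]
Each function $s_B$ is lower semicontinuous. Indeed, let $a<s<s_B(\lambda)$, and choose $t>s$ with $B\subset\FF(\tau^{\lambda,t})$. Since $\tau^{\lambda,s}\prec\tau^{\lambda,t}$ and the supports vary continuously, we have $\tau^{\lambda',s}\prec\tau^{\lambda,t}$ for $\lambda'$ near $\lambda$. Then $B\subset\FF(\tau^{\lambda',s})$, and so $s_B(\lambda')\ge s$.

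The level sets of $s_B$ are therefore disjoint Borel sets. As $\nu$ is $\sigma$-finite, only countably many of them have positive measure. Since $\mathcal{B}$ is countable, the theorem follows.
\end{proof}

\section{Random orbits of mean stable systems}\label{sec:5}
This section follows the approach of \cite{Su11,SW22}: random orbits almost surely enter a region where the hyperbolic metric is contracted.

Fix a mean stable $\tau\in\MRDS(\Rat)$ with data $N,U,W$. Starting from a vertex $i_0=i$, choose $(f_n,i_n)$ successively according to the measures $(\tau_{i_{n-1}j})_{j\in V}$. Let $\tilde\tau_i$ be the law of the resulting sequence $\xi$ of maps and edges. Put $\tilde\tau=\sum_ip_i\tilde\tau_i$, where $(p_i)$ is the stationary probability vector of the matrix $(\tau_{ij}(\Rat))$. Write $h_n=f_n\circ\dots\circ f_1$. Then $x_n=(h_n(z),i_n)$ is a Markov chain on $Y$ starting at $(z,i)$. The Julia set $J_\xi$ consists of the points with no neighborhood on which $\{h_n\}$ is equicontinuous. We extend $d$ to $Y$ by placing distinct spheres far apart, and $B(z,r)$ denotes a spherical disk.

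\begin{lemma}\label{lem:contract}
There are a compact invariant set $Q$ meeting every orbit, and constants $C,\delta>0$ and $c\in(0,1)$, with the following property. If $(w,j)\in Q$, then $B(w,\delta)\subset\FF(\tau)_j$, and $\diam h(B(w,\delta))\le Cc^n$ for every composition $h$ of length $n$ from $j$.
\end{lemma}

\begin{proof}
Put $Q_0=S_\tau^N(\overline W)\subset U$ and $Q=\bigcup_{k=0}^{N-1}S_\tau^k(Q_0)$. Then $Q$ is compact, invariant and contained in $\FF(\tau)$, and it meets every orbit by (III).

Let $\rho_U$ and $\rho_W$ be the hyperbolic metrics on the components of $U$ and $W$; they exist by (I) and Lemma \ref{lem:basic}(i). Each component of $U$ is a proper subdomain of a component of $W$. Hence $\rho_W<\rho_U$ on $U$, and $\rho_W\le c^N\rho_U$ on the compact set $Q_0$ for some $c\in(0,1)$. By the Schwarz--Pick lemma for maps from $W$ to $U$, each composition of length $N$ contracts $\rho_W$ by the factor $c^N$. The metric $\rho_W$ is comparable to the spherical metric on compact subsets of $W$, and the generators are uniformly Lipschitz. Thus each point of $W$ has a neighborhood whose images under compositions of length $n$ have diameter $O(c^n)$, uniformly over the compositions.

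This property passes from a point $x$ to every point of $S_\tau(\{x\})$, because the generators are open maps. So it holds on $Q$, and compactness gives uniform $C$ and $\delta$.
\end{proof}

\begin{theorem}[{\cite[Main Results 1 and 2]{SW22}}]\label{th:orbits}
Let $\tau$ be mean stable.
\begin{enumerate}
\item There is $c\in(0,1)$ such that, for each $z\in\rs$ and $\tilde\tau$-almost every $\xi$, there are $r,K>0$ with $\diam h_n(B(z,r))\le Kc^n$ for all $n$. Moreover, $\limsup_{n}\frac1n\log\|Dh_n(z)\|\le\log c<0$ in the spherical norm.
\item Every orbit meets $\FF(\tau)$; that is, the kernel Julia set is empty. For $\tilde\tau$-almost every $\xi$, the set $J_\xi$ has Lebesgue measure zero.
\item There are finitely many minimal sets, and all are attracting. For a minimal set $L$, let $\mathbb{T}_L(z,i)$ be the $\tilde\tau_i$-probability that $d(x_n,L)\to0$. Then $\mathbb{T}_L$ is continuous on $Y$, and $\sum_L\mathbb{T}_L=1$. Consequently, the averages $T_L=\sum_ip_i\mathbb{T}_L(\cdot,i)$ are also continuous and have sum $1$.
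\end{enumerate}
\end{theorem}

\begin{proof}
A minimal set $L$ contains an orbit, so it meets $Q$, and then $L\subset Q$ by minimality. Let $G_L$ be its open $\delta/2$-neighborhood. By Lemma \ref{lem:contract}, the set $S_\tau^n(\overline{G_L})$ lies within distance $Cc^n$ of $L$. Hence $L$ is attracting. Also, $G_L$ meets no other minimal set, since distinct minimal sets are disjoint compact invariant sets. By the compactness of $Y$, there are finitely many minimal sets.

By Zorn's lemma, the closure of each orbit contains a minimal set. So each orbit meets the open set $G=\bigcup_LG_L$. By continuity, the definition of the supports and the compactness of $Y$, there are $M\in\mathbb{N}$ and $\varepsilon>0$ such that, from any starting point, the chain enters $G$ within $M$ steps with probability at least $\varepsilon$. By the Markov property, it enters $G$ almost surely.

Suppose that $x_k\in G_L$. Then $h_k$ maps some disk $B(z,r)$ into a disk $B(w,\delta)$ with $(w,i_k)\in L$. Lemma \ref{lem:contract} gives the diameter bound in (i), and shows that $d(x_n,L)\to0$ and $z\notin J_\xi$. Cauchy's estimate then gives $\|Dh_n(z)\|=O(c^n)$, which completes (i). The first statement of (ii) follows from (I) and (III). The second follows from Fubini's theorem, applied to the open set of pairs $(z,\xi)$ for which the chain enters $G$.

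Finally, the chain almost surely tends to exactly one minimal set, so $\sum_L\mathbb{T}_L=1$. The function $\mathbb{T}_L$ is the probability of entering the open set $G_L$, so it is lower semicontinuous by Fatou's lemma. Finitely many lower semicontinuous functions with constant sum are all continuous. This proves (iii).
\end{proof}

\end{document}
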